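\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\sK}{\mathscr K}
\newcommand{\sL}{\mathscr L}
\newcommand{\sW}{\mathscr W}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Tad}{T_{\mathrm{ad}}}
\newcommand{\ca}{\check\alpha}
\DeclareMathOperator{\Res}{Res}

\title{Lysenko's subtop cohomology conjecture via rank one reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the two highest cohomology groups of the twisted Whittaker local
system on the intersection of two opposite semi-infinite orbits in the affine
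Grassmannian, for every non-degenerate metaplectic parameter. It follows that
Lysenko's subtop cohomology conjecture holds with exactly one exception, the
double cover of $G_2$. For that cover it fails for exactly one coweight, where
the offending group has dimension one.
\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of positive characteristic and $G$ a
simple simply connected group over $k$. To a sum $\lambda$ of simple coroots is
attached an intersection $Z^\lambda$ of two opposite semi-infinite orbits in the
affine Grassmannian. Its dimension is the height $|\lambda|$ of $\lambda$. A
metaplectic parameter, described by a rational quadratic form $\varrho$ on the
coroot lattice, determines a rank one local system $\sW_\lambda$ on $Z^\lambda$.
The cohomology of this local system is a geometric counterpart of the
exponential sums that compute metaplectic Whittaker functions.

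Following Lysenko, one says that the \emph{subtop cohomology property} holds if
\[
H^q_c(Z^\lambda,\sW_\lambda)=0\qquad\text{for }q\geq 2|\lambda|-1
\]
whenever $\lambda$ is neither zero nor a simple coroot. This property is the
local input in his description of the twisted Whittaker category by
factorizable sheaves. He conjectured that it holds as soon as
$\varrho(\alpha_i)\notin\mathbf Z$ for every simple coroot $\alpha_i$
\cite[\S1.1]{Ly}.

Lysenko proved the conjecture under an additional condition which excludes, for
a given group, finitely many denominators of $\varrho$. Gaitsgory \cite{Ga}
proved the vanishing when the parameter avoids small torsion, that is, when the
denominator of $\varrho$ on a long coroot exceeds the lacing number. That
hypothesis leaves out the denominator $2$ in types $B$, $C$, $F_4$, and the
denominators $2$ and $3$ in type $G_2$. Here we treat all parameters allowed by
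the conjecture and determine the two groups for every $\lambda$.

The scope of this contribution is modest. Cutting $Z^\lambda$ according to pole
orders, and reducing to components on which a single simple root has a pole, is
the strategy of \cite{Ly,Ga}. The divisibility and the inequality for pole
orders that we use are geometric forms of the crystal arguments of \cite{Ga}. We
prove them directly, in any characteristic. What goes beyond the two theorems
just quoted is the treatment of the remaining denominators and the complete
calculation for the double cover of $G_2$. We have not been able to rule out
that some of these cases, including the failure for $G_2$, are already observed
in the remarks of \cite{Ga}, and we claim no priority for anything recorded
there.

\par\smallskip{\itshape Content of this work}\par\smallskip

Section~\ref{sec:orbits} defines the local systems and gives the rank one
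reduction. In Section~\ref{sec:main} we state and prove the main result
(Theorem~\ref{theo:main}). Section~\ref{sec:conj} deduces the answer to the
conjecture. Two computations with root subgroups are placed in
Appendix~\ref{app}.

\par\smallskip{\itshape Notation and convention}\par\smallskip

We put $\cO=k[[t]]$ and $F=k((t))$. Varieties are reduced, and sheaves have
coefficients in $\overline{\mathbf Q}_\ell$ with $\ell$ invertible in $k$. We
fix a non-trivial Artin--Schreier sheaf $\sL_\psi$ on $\mathbf A^1$ and a Kummer
sheaf $\sK$ of order $N$ on $\Gm$.

Let $T$ be a maximal torus, $\Tad$ its image in the adjoint group, and $U,U^-$
opposite maximal unipotent subgroups. As in \cite{Ly}, the simple \emph{coroots}
are $\alpha_i$ and the simple \emph{roots} are $\ca_i$. We write $x_i,x_{-i}$
for the root subgroups of $\pm\ca_i$, and $\omega_i:\Gm\to\Tad$ for the
fundamental coweights. The homomorphism $u_i:U\to\mathbf G_a$ is the coordinate
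of the root $\ca_i$. Its kernel $U_i$ is normalized by $T$, $x_i$ and $x_{-i}$.

Let $\kappa(\mu,\nu)=\sum_{\ca}\langle\mu,\ca\rangle\langle\nu,\ca\rangle$, the
sum being over all roots. We put
\[
\varrho(\mu)=\frac{\kappa(\mu,\mu)}{2N},\qquad
Q_i=\frac{\kappa(\alpha_i,\alpha_i)}2,\qquad
d_{ij}=-\langle\alpha_i,\ca_j\rangle\quad(i\neq j).
\]
We denote by $n_i$ the denominator of $\varrho(\alpha_i)$, which is the order of
$\sK^{\otimes Q_i}$. Only these denominators matter, so the sign convention for
$\varrho$ is irrelevant. One has $\kappa(\alpha_i,-)=Q_i\ca_i$, and therefore
\begin{equation}\label{eq:lengths}
Q_i=d_{ij}Q_j\qquad\text{if }d_{ij}\geq2.
\end{equation}

\section{Semi-infinite orbits and twisted Whittaker sheaves}\label{sec:orbits}

Let $\Gr=G(F)/G(\cO)$, with base point $o$. For a sum $\lambda$ of simple
coroots, set
\[
Z^\lambda=U(F)o\cap U^-(F)t^{-\lambda}o .
\]
This is a variety of pure dimension $|\lambda|$, and $Z^0=\{o\}$. For the other
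elements of the coroot lattice the intersection is empty (see \cite{MV} and
\cite[\S1.1]{Ly}).

The determinant line bundle of the adjoint representation on $\Gr$ is
equivariant for $\Tad(\cO)$ and for a central extension of $G(F)$ by $\Gm$. This
extension splits over $U(F)$, $U^-(F)$ and $U_i(F)$. The splittings are unique,
hence compatible with conjugation. A non-zero vector in the fibre at $t^\nu o$
extends to a $U(F)$-invariant section $s^+_\nu$ on $U(F)t^\nu o$, and to a
$U^-(F)$-invariant section $s^-_\nu$ on $U^-(F)t^\nu o$. We obtain an invertible
function
\[
f_\lambda=s^+_0/s^-_{-\lambda}:Z^\lambda\to\Gm,
\]
well defined up to a constant. The torus acts on the fibre at $t^\nu o$ by the
character $\kappa(\nu,-)$, up to a sign independent of $\nu$. Hence
\begin{equation}\label{eq:torus}
f_\lambda(\tau x)=\chi_\lambda(\tau(0))f_\lambda(x)
\quad\text{for }\tau\in\Tad(\cO),\qquad \chi_\lambda=\pm\kappa(\lambda,-).
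\end{equation}

For $x=uo$ with $u\in U(F)$, the class of $u_i(u)$ in $F/\cO$ depends only on
$x$. We denote it by $u_i(x)$, and its pole order by $m_i(x)\geq0$. If $C$ is an
irreducible component of $Z^\lambda$, then $m_i(C)$ denotes the generic value of
$m_i$ on $C$, which is also its maximal value. Finally we put
\[
\ev(x)=\sum_i\Res\bigl(u_i(x)\,dt\bigr),\qquad
\sW_\lambda=\ev^*\sL_\psi\otimes f_\lambda^*\sK .
\]
Note that the closed subset $\{m_i=0\}$ of $Z^\lambda$ is
$U_i(F)o\cap U^-(F)t^{-\lambda}o$.

The first lemma is a form of the uniqueness of the highest element in the
crystal of Mirkovi\'c--Vilonen cycles \cite{BG}. We include a direct proof.

\begin{lemm}\label{lemm:highest}
Let $C$ be an irreducible component of $Z^\lambda$. If $m_i(C)=0$ for every $i$,
then $\lambda=0$.
\end{lemm}

\begin{proof}
The connected group $x_{-i}(k)$ preserves $\{m_i=0\}$, and $C$ is a component of
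this set. Thus $C$ is stable under the group $H$ generated by all the
$x_{-i}(k)$.

Let $V$ be a Weyl module with highest weight vector $v$. The span of $Hv$ is
stable under the divided powers of the negative simple root vectors. These
generate the distribution algebra of $U^-$, so the span is $V$. If
$go\in U(F)o$, the lattice $g(V\otimes\cO)$ contains $v$. If $go\in C$, it
therefore contains $Hv$, and hence $V\otimes\cO$. Since $g$ has determinant one
on $V\otimes F$, the two lattices are equal. This holds for every $V$, so
$g\in G(\cO)$. We conclude that $C=\{o\}$ and $\lambda=0$.
\end{proof}

\begin{lemm}\label{lemm:rankone}
Let $b\in F$ have valuation $m\geq1$, and put $\mu=\lambda-m\alpha_j$. The map
\[
\iota_{j,b}(x)=x_{-j}(b)\,t^{-m\alpha_j}x
\]
is an isomorphism from $\{x\in Z^\mu:m_j(x)=0\}$ onto
$\{x\in Z^\lambda:u_j(x)=b^{-1}\bmod\cO\}$. There is a constant $A\in k^\times$
such that, for all $c\in k^\times$ and all $x$ in the source,
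\begin{equation}\label{eq:rankone}
f_\lambda(\iota_{j,cb}(x))=A\,c^{\pm mQ_j}f_\mu(x).
\end{equation}
\end{lemm}

\begin{proof}
Put $g=x_{-j}(b)t^{-m\alpha_j}$. The identity
\[
\begin{pmatrix}1&b^{-1}\\0&1\end{pmatrix}=
\begin{pmatrix}1&0\\b&1\end{pmatrix}
\begin{pmatrix}b^{-1}&0\\0&b\end{pmatrix}
\begin{pmatrix}b&1\\-1&0\end{pmatrix}
\]
shows that the point $y_b=go$ equals $x_j(b^{-1})o$. As $g$ normalizes $U_j(F)$,
it maps $U_j(F)o$ onto the locus $u_j=b^{-1}$ in $U(F)o$. It also maps
$U^-(F)t^{-\mu}o$ onto $U^-(F)t^{-\lambda}o$. This proves the first assertion.

Fix a lift of $t^{-m\alpha_j}$ to the central extension, and lift $x_{-j}(b)$ by
the splitting over $U^-(F)$. The resulting lift of $g$ sends $s^-_{-\mu}$ to a
multiple of $s^-_{-\lambda}$, with a factor independent of $b$. It sends the
restriction of $s_0^+$ to $U_j(F)o$ to the $U_j(F)$-invariant section whose
value at $y_b$ is a fixed multiple of $s^-_{-m\alpha_j}(y_b)$. Consequently
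\[
f_\lambda(\iota_{j,b}(x))=A'f_{m\alpha_j}(y_b)f_\mu(x),
\]
with $A'$ independent of $b$ and $x$. Since $y_{cb}=\omega_j(c^{-1})y_b$,
formula \eqref{eq:rankone} follows from \eqref{eq:torus}.
\end{proof}

\begin{defi}
An irreducible component of $Z^\mu$ is \emph{neutral} if $f_\mu^*\sK$ is trivial
on a dense open subset of it.
\end{defi}

\begin{lemm}\label{lemm:divisible}
If $C$ is a neutral component of $Z^\mu$, then $n_j$ divides $m_j(C)$ for
every $j$.
\end{lemm}

\begin{proof}
We may assume $m=m_j(C)\geq1$. Choose a general point of $C$. It lies on no
other component, and it has the form $\iota_{j,b}(x)$ with $b$ of valuation $m$.
The irreducible curve $c\mapsto\iota_{j,cb}(x)$ then lies in $C$ and meets the
open set on which $f_\mu^*\sK$ is trivial. By \eqref{eq:rankone}, the sheaf
$\sK^{\otimes mQ_j}$ is trivial on a non-empty open subset of $\Gm$, hence on
$\Gm$.
\end{proof}

\section{Main results}\label{sec:main}

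We call the parameter \emph{non-degenerate} if $n_i\geq2$ for every $i$. We call
it \emph{exceptional} if $G$ has type $G_2$ and $\varrho$ has denominator $2$ on
the short simple coroot. In type $G_2$ we write $\alpha_s$ and $\alpha_l$ for
the short and the long simple coroot. The exceptional parameter has
$n_s=n_l=2$, so it is non-degenerate.

\begin{theo}\label{theo:main}
Assume that the parameter is non-degenerate, and let $\lambda\neq0$ be a sum of
simple coroots. Then $H_c^{2|\lambda|}(Z^\lambda,\sW_\lambda)=0$. The group
$H_c^{2|\lambda|-1}(Z^\lambda,\sW_\lambda)$ has dimension one in the following
two cases and vanishes otherwise:
\begin{enumerate}
\item[(a)] $\lambda$ is a simple coroot;
\item[(b)] the parameter is exceptional and $\lambda=2\alpha_s+\alpha_l$.
\end{enumerate}
\end{theo}

We first express the cohomology in terms of irreducible components. Let
$\mathscr B_\lambda$ be the set of pairs $(i,C)$, where $C$ is a neutral
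component of $Z^{\lambda-\alpha_i}$ such that
\begin{equation}\label{eq:bad}
m_i(C)=0\qquad\text{and}\qquad
m_j=0\text{ on }\iota_{i,t}(C)\text{ for all }j\neq i.
\end{equation}

\begin{prop}\label{prop:count}
For $\lambda\neq0$ one has $H_c^{2|\lambda|}(Z^\lambda,\sW_\lambda)=0$ and
\[
\dim H_c^{2|\lambda|-1}(Z^\lambda,\sW_\lambda)\leq\#\mathscr B_\lambda .
\]
Equality holds if $\chi_\lambda^*\sK$ is a non-trivial local system on $\Tad$.
\end{prop}

\begin{proof}
We use a standard vanishing principle. If a connected algebraic group acts on a
variety, and a local system is equivariant against a non-trivial multiplicative
rank one local system on the group, then its cohomology with compact supports is
zero.

Stratify $Z^\lambda$ by the values of all the $m_i$. Consider first a stratum on
which $m_i=m\geq2$ for some $i$, and let $a(x)\neq0$ be the coefficient of
$t^{-m}$ in $u_i(x)$. The group $\omega_i(1+t^{m-1}\cO)$ acts on the stratum
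through a connected algebraic quotient, and preserves $a$ and $f_\lambda$. The
element $1+zt^{m-1}+\cdots$ adds $za(x)$ to $\ev(x)$. The principle applies to
each fibre of $a$, so this stratum has no cohomology.

The remaining strata are the sets $Z_I$ on which $m_i=1$ for $i\in I$ and
$m_i=0$ for $i\notin I$. Let $Y_I\subset Z_I$ be defined by $u_i=t^{-1}$ for
$i\in I$. The coweights $\omega_i$ give an isomorphism
$\Gm^I\times Y_I\simeq Z_I$. By \eqref{eq:torus}, it identifies $\sW_\lambda$
with the external product of $f_\lambda^*\sK|_{Y_I}$ and of sheaves
$\sL_\psi\otimes\sK^{\otimes e}$ on the factors $\Gm$. Each of the latter has
one-dimensional compactly supported cohomology, in degree one. Thus
\[
H^q_c(Z_I,\sW_\lambda)\simeq H_c^{q-|I|}(Y_I,f_\lambda^*\sK).
\]
Since $\dim Y_I\leq|\lambda|-|I|$, this group vanishes for $q>2|\lambda|-|I|$.

In degrees at least $2|\lambda|-1$ we may therefore replace $Z^\lambda$ by the
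closed union of the $Z_I$ with $|I|\leq1$. By Lemma~\ref{lemm:highest}, the
closed stratum $Z_\varnothing$ has dimension less than $|\lambda|$. We obtain
the vanishing in degree $2|\lambda|$, and an exact sequence
\[
H_c^{2|\lambda|-2}(Z_\varnothing,\sW_\lambda)\to
\bigoplus_iH_c^{2|\lambda|-2}(Y_{\{i\}},f_\lambda^*\sK)\to
H_c^{2|\lambda|-1}(Z^\lambda,\sW_\lambda)\to0 .
\]
The dimension of the middle term is the number of components of dimension
$|\lambda|-1$ of the $Y_{\{i\}}$ on which $f_\lambda^*\sK$ is generically
trivial. By Lemma~\ref{lemm:rankone} with $b=t$, these components are the
$\iota_{i,t}(C)$ for $(i,C)\in\mathscr B_\lambda$. This gives the inequality.

On $Z_\varnothing$ the function $\ev$ is zero, so $\sW_\lambda$ is
$\Tad$-equivariant against $\chi_\lambda^*\sK$. If this local system is
non-trivial, the first term of the sequence vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
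If $\lambda=\alpha_i$, then $\mathscr B_\lambda$ has one element. Moreover
$\chi_\lambda^*\sK$ is non-trivial because $n_i\geq2$. This settles (a).

Assume from now on that $\lambda$ is not a simple coroot. Let
$(i,C)\in\mathscr B_\lambda$ and put $\mu=\lambda-\alpha_i\neq0$. By
Lemma~\ref{lemm:highest} there is $j\neq i$ with $m_j(C)>0$.
Lemmas~\ref{lemm:divisible} and~\ref{lemm:string} give
\[
n_j\mid m_j(C),\qquad 2\leq n_j\leq m_j(C)\leq d_{ij}\leq3 .
\]
If $n_j=d_{ij}$, then \eqref{eq:lengths} gives $n_i=1$, which is excluded. Hence
$d_{ij}=3$ and $n_j=m_j(C)=2$. The parameter is thus exceptional, with
$\alpha_i=\alpha_l$ and $\alpha_j=\alpha_s$. By Proposition~\ref{prop:count},
the theorem is proved for all the other parameters.

We next show that $\mu=2\alpha_j$. Take a general point $x$ of $C$, and write
$u_j(x)=b^{-1}$ with $b$ of valuation $2$. The map $u_j$ sends $C$ to the plane
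$t^{-2}\cO/\cO$, so its fibre has dimension at least $|\mu|-2$ at $x$. By
Lemma~\ref{lemm:rankone}, there is a component $C'$ of $Z^{\mu-2\alpha_j}$ with
\[
m_j(C')=0,\qquad x\in\iota_{j,b}(C')\subset C .
\]
It is neutral by \eqref{eq:rankone}. The union of the $\iota_{j,cb}(C')$ for
$c\in k^\times$ is irreducible and contains $x$. As $x$ lies on no other
component of $Z^\mu$, this union is contained in $C$. Lemma~\ref{lemm:cubic} now
gives $m_i(C')\leq1$. But $n_i=2$ divides $m_i(C')$, so $m_i(C')=0$.
Lemma~\ref{lemm:highest} then shows that $\mu=2\alpha_j$.

It remains to treat $\lambda=\alpha_i+2\alpha_j$. By Lemma~\ref{lemm:rankone},
the locus $m_j=2$ in $Z^{2\alpha_j}$ is
\[
\{x_j(a_2t^{-2}+a_1t^{-1})o:a_2\neq0\}\simeq\Gm\times\mathbf A^1 .
\]
Its closure $C$ is a component, and it is the only candidate. The locus is one
orbit of $\omega_j(\cO^\times)$. By \eqref{eq:torus}, the function
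$f_{2\alpha_j}$ is there a constant multiple of $a_2^{\pm2Q_j}$, so $C$ is
neutral. Clearly $m_i(C)=0$. Since $x_{-i}$ commutes with $x_j$, we have
\[
u_j\bigl(\iota_{i,t}(x_j(a)o)\bigr)=t^3a\in\cO\qquad\text{for }a\in t^{-2}\cO .
\]
Thus $C$ satisfies \eqref{eq:bad}, and $\mathscr B_\lambda$ has exactly one
element. The restriction of $\chi_\lambda^*\sK$ along $\omega_i$ is
$\sK^{\otimes\pm Q_i}$, which is non-trivial. Proposition~\ref{prop:count}
gives (b).
\end{proof}

\section{Application to the subtop cohomology conjecture}\label{sec:conj}

For a reductive group, the varieties $Z^\lambda$ depend only on the simply
connected cover of the derived group. A metaplectic datum gives a Kummer sheaf
for each simple factor of this cover. The pair $(Z^\lambda,\sW_\lambda)$ is then
the product of the pairs attached to the factors.

\begin{coro}
Assume that $\varrho(\alpha_i)\notin\mathbf Z$ for every simple coroot. The
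subtop cohomology property holds if and only if there is no simple factor of
type $G_2$ whose short coroots $\alpha$ satisfy
$\varrho(\alpha)\in\frac12+\mathbf Z$.
\end{coro}

\begin{proof}
Suppose that $\lambda$ has non-zero components in at least two factors. The
K\"unneth formula and the first assertion of Theorem~\ref{theo:main} place the
cohomology in degrees at most $2|\lambda|-2$. If $\lambda$ is supported in one
factor, the second assertion of the theorem applies.
\end{proof}

\appendix

\section{Two computations with root subgroups}\label{app}

Fix $j\neq i$ and put $d=d_{ij}$. For $0\leq r\leq d$, the coordinate of the
root $\ca_j+r\ca_i$ is a homomorphism $v_r:U_i\to\mathbf G_a$. It induces a map
$v_r:U_i(F)o\to F/\cO$, and $v_0=u_j$. In both lemmas, $C$ is a component of
some $Z^\mu$ satisfying \eqref{eq:bad}.

\begin{lemm}\label{lemm:string}
One has $m_j(C)\leq d$, and $v_d$ vanishes on $C$.
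\end{lemm}

\begin{proof}
Let $x=vo\in C$ with $v\in U_i(F)$, and put $g=x_{-i}(t)t^{-\alpha_i}$. Then
$\iota_{i,t}(x)=(gvg^{-1})x_i(t^{-1})o$. Conjugation by $t^{-\alpha_i}$
multiplies $v_r$ by $t^{d-2r}$. Chevalley's commutator formula therefore gives
\[
u_j(\iota_{i,t}(x))=\sum_{r=0}^de_r\,t^{d-r}v_r(x)\qquad\text{in }F/\cO,
\]
with integers $e_r$ such that $e_0=1$ and $e_d=\pm1$. The left-hand side
vanishes on $C$. The component $C$ is stable under $\omega_i(c)$, which
multiplies $v_r$ by $c^r$. Hence every term of the sum vanishes separately. The
terms $r=0$ and $r=d$ give the two assertions.
\end{proof}

\begin{lemm}\label{lemm:cubic}
Assume $d=3$, and let $b\in F$ have valuation $2$. Let
$x'\in Z^{\mu-2\alpha_j}$ satisfy $m_j(x')=0$ and $\iota_{j,cb}(x')\in C$ for
all $c\in k^\times$. Then $m_i(x')\leq1$.
\end{lemm}

\begin{proof}
Write $t^{-2\alpha_j}x'=wt^{-2\alpha_j}o$ with $w\in U_j(F)$. As $d_{ji}=1$, we
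have $u_i(x')=t^{-2}u_i(w)$ in $F/\cO$. For $a\in F^\times$ put
\[
h(a,w)=x_{-j}(a^{-1})\,w\,x_{-j}(-a^{-1})\,x_j(a)\in U(F),
\]
\[
P(a,w)=v_3\bigl(h(a,w)\,x_i(-u_i(h(a,w)))\bigr)\in F .
\]
For $a=(cb)^{-1}$ we have $h(a,w)o=\iota_{j,cb}(x')\in C$. Since $m_i(C)=0$, the
element $u_i(h(a,w))$ lies in $\cO$. Lemma~\ref{lemm:string} then gives
$P(a,w)\in\cO$.

The function $P$ is a Laurent polynomial in $a$ whose coefficients are
polynomials over $k$ in the root coordinates of $w$. It is homogeneous of weight
$\ca_j+3\ca_i$ for the torus, where $a$ has weight $\ca_j$. The coefficient of
$a$ thus has weight $3\ca_i$, so it is a constant multiple of $u_i(w)^3$. To
find the constant, take $w=x_i(z)$. Then $h(a,w)=x_i(z)x_j(a)$, and the
commutator formula gives $P=\pm az^3$.

Letting $c$ vary separates the powers of $a$, and we obtain
$b^{-1}u_i(w)^3\in\cO$. Hence $u_i(w)\in t\cO$, which means that
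$m_i(x')\leq1$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BG} A.~Braverman and D.~Gaitsgory, \emph{Crystals via the affine
Grassmannian}, Duke Math. J. \textbf{107} (2001), 561--575.

\bibitem{Ga} D.~Gaitsgory, \emph{On factorization algebras arising in the
quantum geometric Langlands theory}, Adv. Math. \textbf{391} (2021).

\bibitem{Ly} S.~Lysenko, \emph{Twisted Whittaker models for metaplectic groups},
Geom. Funct. Anal. \textbf{27} (2017), 289--372.

\bibitem{MV} I.~Mirkovi\'c and K.~Vilonen, \emph{Geometric Langlands duality and
representations of algebraic groups over commutative rings}, Ann. of Math.
\textbf{166} (2007), 95--143.

\end{thebibliography}
\end{document}
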